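# Which sets of measures are sets of equilibrium states?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hedges recently characterized the ergodic measures that are the unique equilibrium state of a continuous potential, without assuming that entropy is upper semicontinuous. We solve the same problem for arbitrary sets of invariant measures, and compute the distance from any potential to those with a prescribed nonempty set of equilibrium states. The case of the empty set gives the converse of a classical theorem: every continuous potential has an equilibrium state if and only if entropy is upper semicontinuous. We determine exactly when the geometry of the simplex makes pointwise semicontinuity a sufficient criterion. In general no Borel criterion exists: for some minimal Cantor system, the set of unique equilibrium states is complete analytic. As an application, every ergodic measure of large entropy of a $C^r$ surface diffeomorphism is the unique equilibrium state of a continuous potential.

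## 1. Introduction

Let a countably infinite amenable group act continuously on a nonempty compact metric space $X$, with finite topological entropy. Let $K$ be the simplex of invariant probability measures with the weak\* topology, $E$ the set of ergodic measures, and $h$ the entropy function. We write $\lambda(\phi)=\int\phi\,d\lambda$. For a potential $\phi\in C(X)$, put
$$P(\phi)=\sup_{\nu\in K}\big(h(\nu)+\nu(\phi)\big),$$
and let $\operatorname{Eq}(\phi)$ be the convex set of measures attaining the supremum.

Call $F\subset K$ an *equilibrium set* if $F=\operatorname{Eq}(\phi)$ for some $\phi\in C(X)$. A measure $\mu$ is *uniquely attainable* if $\{\mu\}$ is an equilibrium set. We abbreviate upper and lower semicontinuous to u.s.c. and l.s.c., and write $\tilde f$ for the u.s.c. envelope of $f$, with infinite values allowed.

### Previous results

Suppose first that $h$ is u.s.c. Then every potential has an equilibrium state, and any finitely many ergodic measures are equilibrium states of a common potential (Ruelle [16]). Every ergodic measure is uniquely attainable (Israel–Phelps [11], Phelps [15]). More generally, the equilibrium sets are the nonempty closed faces on which $h$ is continuous; see [15] and Jenkinson [12].

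Without semicontinuity, equilibrium sets can be empty or non-closed, and little was known about them [9, §2.2]. The best result I know is due to Hedges [10]. He proves that an ergodic $\mu$ is uniquely attainable if and only if
$$D_\mu h\big(t(\nu-\mu)\big)=t\big(h(\nu)-h(\mu)\big)\qquad(t\ge0,\ \nu\in K)$$
is weak\* u.s.c. at $0$ on the cone where it is defined. He also gives an example showing that continuity of $h$ at $\mu$ does not suffice.

### New results

Our criterion applies to all sets. It is stated on the compact metrizable set $B=K-K$, whereas Hedges's cone is in general not metrizable.

Let $F\subset K$ be nonempty and convex. A *barrier* for $F$ is a u.s.c. function $g:B\to[-\infty,\infty)$ such that
$$g(\nu-\mu)\ge h(\nu)-h(\mu)\quad(\nu\in K,\ \mu\in F),\qquad\quad 2g(\lambda/2)\le g(\lambda)\quad(\lambda\in B).$$
A barrier need not be convex or concave.

There is a canonical candidate. Put $g_0(\nu-\mu)=h(\nu)-h(\mu)$ for $\nu\in K$ and $\mu\in F$, and put $g_0=-\infty$ elsewhere on $B$. This is well defined because $h$ is affine. For ordinals $\alpha$, define
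$$g_{\alpha+1}(\lambda)=2\,\widetilde{g_\alpha}(\lambda/2),\qquad g_\alpha=\sup_{\beta<\alpha}g_\beta\quad\text{if $\alpha$ is a limit}.$$

**Theorem 1 (nonempty sets).** *The sequence $(g_\alpha)$ is nondecreasing, and from some countable ordinal on it equals a fixed function $g_F$. The following are equivalent:*

1. *$F\subset\operatorname{Eq}(\phi)$ for some $\phi\in C(X)$;*
2. *$F$ has a barrier;*
3. *$g_\alpha(0)=0$ for every countable ordinal $\alpha$.*

*Suppose these conditions hold, and fix $\mu\in F$. Then:*

*(a) The function $g_F$ is the least barrier, and $g_F(\lambda)=\inf\{-\lambda(\phi):F\subset\operatorname{Eq}(\phi)\}$.*

*(b) There is a smallest equilibrium set containing $F$, namely*
$$\hat F=\{\nu\in K: g_F(\mu-\nu)\ge h(\mu)-h(\nu)\}.$$

*(c) For every $\psi\in C(X)$,*
$$\inf\{\|\phi-\psi\|_\infty:\operatorname{Eq}(\phi)=\hat F\}=\tfrac12\max_{\lambda\in B}\big(g_F(\lambda)+\lambda(\psi)\big).$$

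*In particular, a set $F\ni\mu$ is an equilibrium set if and only if it is convex and has a barrier $g$ with $g(\mu-\nu)<h(\mu)-h(\nu)$ for all $\nu\in K\setminus F$.*

For closed faces, including single ergodic measures, the criterion simplifies.

**Corollary 2.** *A nonempty closed face $F$ is an equilibrium set if and only if $h|_F$ is continuous and there is a u.s.c. function $b:K\to\mathbb R$ with*
$$b\ge h,\qquad b\Big(\frac{\nu+\mu}2\Big)\le\frac{b(\nu)+h(\mu)}2\quad(\nu\in K,\ \mu\in F).$$
*In that case $\inf\{\|\phi\|_\infty:\operatorname{Eq}(\phi)=F\}\le\frac12(\max_K b-\min_F h)$.*

The next theorem completes the classification.

**Theorem 3 (the empty set).** *Every continuous potential has an equilibrium state if and only if $h$ is u.s.c. on $K$. Moreover, if $\operatorname{Eq}(\psi)$ is not closed, then $\psi$ is a uniform limit of potentials with no equilibrium state.*

For $F=\{\mu\}$ we have $g_1(0)=2(\tilde h(\mu)-h(\mu))$. So the first step of the recursion tests upper semicontinuity of $h$ at $\mu$. We determine when this pointwise test is enough.

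Let $m_\nu$ be the ergodic decomposition of $\nu$. For a nonempty closed face $F$, put
$$\theta_F(\nu)=m_\nu(K\setminus F),\qquad \gamma(F)=\inf\{\theta_F(\nu):\nu\in\overline E\setminus F\},$$
with $\gamma(K)=1$. These definitions make sense in any metrizable Choquet simplex.

**Theorem 4 (dichotomy).** *Let $F$ be a nonempty closed face of a metrizable Choquet simplex $K$.*

*(a) Suppose $\gamma(F)>0$. In every system with simplex $K$, the face $F$ is an equilibrium set if and only if $h|_F$ is continuous and $h$ is u.s.c. at each point of $F$.*

*(b) Suppose $\gamma(F)=0$. There is a minimal Cantor homeomorphism of finite entropy with simplex $K$ such that $h$ vanishes on $F$ and is continuous at each point of $F$, but no equilibrium set contains $F$.*

For ergodic $\mu$, the condition $\gamma(\{\mu\})>0$ says that $\mu$ is isolated, in total variation norm, in the weak\* closure of $E$. Case (a) covers all closed faces when $E$ is closed. Case (b) covers all proper closed faces when $E$ is dense.

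In general, the recursion in Theorem 1 cannot be cut off at any fixed countable stage, nor replaced by any Borel condition.

**Theorem 5 (optimality).** *There is a minimal Cantor homeomorphism of finite entropy with the following properties.*

*(a) Entropy is continuous at every ergodic measure.*

*(b) The set of uniquely attainable measures is complete analytic, and hence not Borel.*

*(c) For every countable ordinal $\alpha$ there is an ergodic $\mu$ that is not an equilibrium state of any continuous potential, although $g_\alpha(0)=0$ for $F=\{\mu\}$.*

Finally we give a smooth application. For $C^r$ surface diffeomorphisms with $r$ finite, entropy need not be u.s.c., so Phelps's theorem does not apply.

**Theorem 6.** *Let $T$ be a $C^r$ diffeomorphism of a compact surface, $1<r<\infty$, and let*
$$c=\frac1r\lim_{n\to\infty}\frac1n\log^+\|DT^n\|_\infty .$$
*A nonempty closed face $F$ on which $h\ge c$ is an equilibrium set if and only if $h|_F$ is continuous. In that case*
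$$\inf\{\|\phi\|_\infty:\operatorname{Eq}(\phi)=F\}=\tfrac12\big(h_{\rm top}(T)-\min_F h\big).$$
*In particular, every ergodic $\mu$ with $h(\mu)\ge c$ is uniquely attainable.*

Burguet [4, Corollary 3] proved that $h$ is u.s.c. at such $\mu$. By Hedges's example, that property alone does not imply attainability.

## 2. Tools

We use the standard facts that $K$ is a metrizable Choquet simplex, that $h$ is bounded and Borel, and that $h(\nu)=\int h\,dm_\nu$; see [1, 14]. Let $A(K)$ be the Banach space of continuous affine functions on $K$. We also use the following theorems.

* **Krein–Šmulian.** A convex subset of a dual Banach space is weak\* closed if its intersection with every closed ball is weak\* closed.
* **Edwards [8].** If $f\le q$ are real functions on a Choquet simplex $K$, with $f$ convex and u.s.c. and $q$ concave and l.s.c., then $f\le a\le q$ for some $a\in A(K)$.
* **Simons [17].** Let $(x_n)$ be a uniformly bounded sequence of real functions on a set. Suppose that every countable convex combination of the $x_n$ attains its supremum. Then $\sup(\limsup_n x_n)\ge\inf\{\sup x: x\in\operatorname{conv}\{x_n\}\}$.
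* **Downarowicz–Serafin [7].** Let $K$ be a metrizable Choquet simplex, and let $h$ be a bounded function that is the sum of a series of nonnegative affine u.s.c. functions. Then, up to affine homeomorphism, $K$ and $h$ are the simplex and entropy function of a minimal Cantor homeomorphism.

Let $V\subset C(X)^*$ be the weak\* closed space of invariant signed measures, and let $W=\{\lambda\in V:\lambda(1)=0\}$. The Jordan parts of an invariant signed measure are invariant. Hence the unit ball of $V$ is $\operatorname{conv}(K\cup-K)$, and
$$B=\{\lambda\in W:\|\lambda\|\le2\}. \tag{1}$$

Every $a\in A(K)$ is *represented* by a potential $\phi$, meaning that $a(\nu)=\nu(\phi)$ on $K$. Indeed, the linear extension of $a$ to $V$ is weak\* continuous on $\operatorname{conv}(K\cup-K)$. Its kernel is therefore weak\* closed by Krein–Šmulian, and Hahn–Banach gives $\phi$.

The following consequence of Edwards's theorem is standard.

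**Lemma 7.** *Let $q$ be bounded, concave and l.s.c. on a metrizable Choquet simplex $K$. There are $a_n\in A(K)$ with $\inf q\le a_n\le q$ and $a_n(\nu)\uparrow\int q\,dm_\nu$ for every $\nu\in K$.*

*Proof.* Let $\mathcal U=\{a\in A(K):\inf q\le a\le q\}$, and let $(a_n')$ be norm dense in $\mathcal U$. Put $a_1=a_1'$. By Edwards's theorem, choose $a_n\in\mathcal U$ with $a_n\ge\max(a_{n-1},a_n')$. Then $a_n\uparrow\sup\mathcal U$ pointwise.

For an extreme point $e$, the function equal to $q(e)$ at $e$ and to $\inf q$ elsewhere is convex and u.s.c. So some $a\in\mathcal U$ has $a(e)=q(e)$. Thus $a_n\uparrow q$ on $E$. Now integrate against $m_\nu$. ∎

If $F$ is a nonempty closed face, the lemma applies to $q=1_{K\setminus F}$. It gives
$$u_n\in A(K),\qquad 0\le u_n\le1,\qquad u_n|_F=0,\qquad u_n\uparrow\theta_F. \tag{2}$$
So $\theta_F$ is affine, l.s.c. and zero on $F$. It is positive off $F$, because $F$ is closed and convex. Hence
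$$u_F=\sum_{n\ge1}2^{-n}u_n\in A(K)$$
is nonnegative and vanishes exactly on $F$, as in [12]. If $F\subset\operatorname{Eq}(\phi)$, then subtracting from $\phi$ a potential representing $u_F$ gives a potential whose equilibrium set is exactly $F$. Therefore:

$$\text{a nonempty closed face contained in an equilibrium set is an equilibrium set.} \tag{3}$$

## 3. Proofs of Theorem 1 and Corollary 2

The idea of separating a hypograph cone comes from [10]. The recursion is modelled on Banach's transfinite weak\* derived sets and on the transfinite sequence of Boyle and Downarowicz [3].

**Step 1: stabilization.** Let $H_\alpha=\{(\lambda,r)\in B\times\mathbb R:r\le g_\alpha(\lambda)\}$. The hypograph of a u.s.c. envelope is the closure of the hypograph, so
$$H_{\alpha+1}=2\overline{H_\alpha}\cap(B\times\mathbb R). \tag{4}$$
At a limit ordinal,
$$H_\alpha=\Big\{(\lambda,r):(\lambda,r-\tfrac1n)\in\bigcup_{\beta<\alpha}H_\beta\ \text{ for all }n\ge1\Big\}. \tag{5}$$
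The set $H_0$ is convex and contains the origin. By induction, every $H_\alpha$ is convex and contains all the earlier ones.

The space $B\times\mathbb R$ has a countable base. Whenever $\overline{H_\alpha}\ne\overline{H_{\alpha+1}}$, some basic open set meets the second set and misses the first. Different $\alpha$ give different basic sets. Hence $\overline{H_\alpha}=\overline{H_{\alpha+1}}$ for some countable $\alpha$.

By (4), the sequence is constant from $\alpha+1$ on. Its final value $H$, the hypograph of $g_F$, is closed and convex and satisfies
$$H=2H\cap(B\times\mathbb R).$$

**Step 2: the cone generated by $H$ is closed.** The increasing union $\mathcal C=\bigcup_{n\ge0}2^nH$ is a convex cone in $W\times\mathbb R$. Suppose $z\in2^nH\cap(B\times\mathbb R)$ with $n\ge1$. Then $2^{1-n}z\in2H\cap(B\times\mathbb R)=H$, so $z\in2^{n-1}H$. Repeating this gives $z\in H$. Thus $\mathcal C\cap(B\times\mathbb R)=H$, and by scaling
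$$\mathcal C\cap(tB\times\mathbb R)=tH\qquad(t>0).$$
By (1) and Krein–Šmulian, $\mathcal C$ is weak\* closed in $C(X)^*\times\mathbb R$.

By (4) and (5), every closed convex cone containing $H_0$ contains all the $H_\alpha$. So $\mathcal C$ is the smallest closed convex cone containing $H_0$.

**Step 3: the equivalences and (a).** Let $R=\{\phi:F\subset\operatorname{Eq}(\phi)\}$. Call $(f,c)\in C(X)\times\mathbb R$ *admissible* if $\lambda(f)+cr\le0$ for all $(\lambda,r)\in H_0$. By Hahn–Banach, $\mathcal C$ is the intersection of the half-spaces given by admissible pairs. Since $(0,-1)\in H_0$, admissible pairs have $c\ge0$. The pair $(f,1)$ is admissible exactly when $f\in R$. In particular, $R$ is closed and convex.

If $R=\emptyset$, every admissible pair has $c=0$. Then $\{0\}\times\mathbb R\subset\mathcal C$, so $g_F(0)=+\infty$.

Suppose instead that $\phi_0\in R$. If $(f,0)$ is admissible, then $\phi_0+nf\in R$ for all $n\ge0$. The inequalities $\lambda(\phi_0+nf)+r\le0$ for all $n$ imply $\lambda(f)\le0$. So the pairs with $c=0$ are redundant, and
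$$g_F(\lambda)=\inf_{\phi\in R}\big(-\lambda(\phi)\big)\qquad(\lambda\in B). \tag{6}$$
In this case $g_F(0)=0$ and $g_F$ is a barrier. Since $g_0(0)=0$, we have shown that conditions 1 and 3 are equivalent and imply condition 2.

If $g$ is any barrier, transfinite induction gives $g_\alpha\le g$. The successor step is
$$g_{\alpha+1}(\lambda)=2\widetilde{g_\alpha}(\lambda/2)\le2g(\lambda/2)\le g(\lambda).$$
Thus $g_F\le g$. In particular $g_F(0)<\infty$, so $R\neq\emptyset$. This proves the remaining implication and (a).

**Step 4: proof of (b).** For $\nu\in K$, the function
$$d_\nu(\phi)=h(\mu)+\mu(\phi)-h(\nu)-\nu(\phi)$$
is continuous, affine and nonnegative on $R$. It vanishes at $\phi\in R$ exactly when $\nu\in\operatorname{Eq}(\phi)$. Hence (6) gives $\hat F=\bigcap_{\phi\in R}\operatorname{Eq}(\phi)$.

Take a dense sequence $(\phi_n)$ in $R$. Choose $p_n>0$ with $\sum p_n=1$ and $\sum p_n\|\phi_n\|_\infty<\infty$, and put $\phi_*=\sum p_n\phi_n\in R$. Then $d_\nu(\phi_*)=\sum p_nd_\nu(\phi_n)$ vanishes exactly when $d_\nu$ vanishes on all of $R$. So $\operatorname{Eq}(\phi_*)=\hat F$, which proves (b). The last assertion of the theorem follows, since $g_F$ is the least barrier.

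**Step 5: proof of (c).** For $\phi\in R$ and $0<t\le1$, the potential $(1-t)\phi+t\phi_*$ has equilibrium set $\hat F$. So the infimum in (c) equals $\operatorname{dist}(\psi,R)$. The Hahn–Banach formula for the distance to a convex set gives
$$\operatorname{dist}(\psi,R)=\sup_{\|\lambda\|\le1}\Big(\lambda(\psi)-\sup_{\phi\in R}\lambda(\phi)\Big).$$
The set $R$ is invariant under adding constants and coboundaries $f-f\circ T$, where $T$ is in the acting group. So the inner supremum is $+\infty$ unless $\lambda\in W$. Now (1), (6) and homogeneity give (c). The maximum exists because $g_F$ is u.s.c. on the compact set $B$. ∎

*Remark.* Let $F=\{\mu\}$ with $\mu$ ergodic. By Step 2, $\mathcal C$ is the closure of the hypograph of $D_\mu h$. So $g_F(0)=0$ exactly when $D_\mu h$ is u.s.c. at $0$. Together with (3), this recovers the main theorem of [10].

**Proof of Corollary 2.** If $F=\operatorname{Eq}(\phi)$, take $b(\nu)=P(\phi)-\nu(\phi)$. This function is continuous and affine, dominates $h$, and equals $h$ on $F$.

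Conversely, given $b$, define
$$g(\lambda)=\sup\{b(\nu)-h(\mu):\nu\in K,\ \mu\in F,\ \nu-\mu=\lambda\},\qquad\sup\emptyset=-\infty .$$
The function $b(\nu)-h(\mu)$ is u.s.c. on the compact set $K\times F$, so $g$ is u.s.c. Also $g_0\le g\le\max b-\min_Fh$.

Let $\lambda\in B$. Its Jordan parts $\lambda^\pm$ have a common mass $p\le1$. Suppose $\lambda/2=\nu-\mu$ with $\nu\in K$ and $\mu\in F$. By minimality of the Jordan decomposition, there is $\rho\in K$ with
$$\nu=\tfrac12\lambda^++(1-\tfrac p2)\rho,\qquad \mu=\tfrac12\lambda^-+(1-\tfrac p2)\rho .$$
Put $\nu'=\lambda^++(1-p)\rho$ and $\mu'=\lambda^-+(1-p)\rho$. These lie in $K$, and
$$\nu'-\mu'=\lambda,\qquad \nu=\tfrac12(\nu'+\rho),\qquad \mu=\tfrac12(\mu'+\rho).$$
Since $F$ is a face, $\mu'$ and $\rho$ lie in $F$. Therefore
$$2\big(b(\nu)-h(\mu)\big)\le b(\nu')+h(\rho)-h(\mu')-h(\rho)\le g(\lambda).$$
So $2g(\lambda/2)\le g(\lambda)$, and $g$ is a barrier. By Theorem 1 and (3), $F$ is an equilibrium set. The norm bound follows from Theorem 1(c) and $g_F\le g$. ∎

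## 4. Proof of Theorem 3

The argument follows the usual route from Simons's inequality to James's theorem on norm-attaining functionals. The simplex structure supplies the test functions.

Fix $\psi\in C(X)$. Put $k(\nu)=h(\nu)+\nu(\psi)-P(\psi)\le0$ and $L=\sup|k|$.

**Claim.** *Let $0<t\le1$. Suppose that $k-ta$ attains its supremum on $K$ for every $a\in A(K)$ with $\|a\|\le L$. Then $\tilde k\le tk$.*

Fix $\nu\in K$ and $\varepsilon>0$. By Lusin's theorem, there is a compact $C\subset E$ such that $m_\nu(C)>1-\varepsilon$ and $k|_C$ is continuous. Let $q=k$ on $C$ and $q=0$ elsewhere. Then $-L\le k\le q\le0$, and $q$ is l.s.c. It is also concave, because a proper convex combination of two distinct points never lies in $C$.

Lemma 7 gives $a_n\in A(K)$ with $\|a_n\|\le L$ and $a_n\uparrow f$, where $f(\rho)=\int q\,dm_\rho$. Since $k(\rho)=\int k\,dm_\rho$ for all $\rho$, we have
$$f\ge k\ \text{ on }K,\qquad f(\nu)\le k(\nu)+L\varepsilon .$$

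Put $x_n=k-ta_n$. A countable convex combination of the $x_n$ has the form $k-ta$, with $a\in A(K)$, $\|a\|\le L$ and $a\le f$. It attains its supremum by hypothesis. Since $a$ is continuous,
$$\sup_K(k-ta)\ge\tilde k(\nu)-ta(\nu)\ge\tilde k(\nu)-tf(\nu).$$
Simons's inequality now gives
$$\tilde k(\nu)-tf(\nu)\le\sup_K(k-tf)\le\sup_K\,(1-t)k\le0 .$$
Thus $\tilde k(\nu)\le tk(\nu)+tL\varepsilon$. Letting $\varepsilon\to0$ proves the claim.

If every potential has an equilibrium state, the claim applies with $t=1$. So $k$ is u.s.c., and hence so is $h$. The converse holds because a u.s.c. function on a compact set attains its supremum.

Now suppose only that every potential in some neighbourhood of $\psi$ has an equilibrium state. The natural map $C(X)\to A(K)$ is bounded and onto, hence open. So the claim applies for some small $t>0$, and $k\le\tilde k\le tk\le0$. It follows that
$$\operatorname{Eq}(\psi)=\{k=0\}=\{\tilde k\ge0\}$$
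is closed. This is the contrapositive of the second assertion. ∎

## 5. Proof of Theorem 4

**(a)** If $F=\operatorname{Eq}(\phi)$, the continuous function $\nu\mapsto P(\phi)-\nu(\phi)$ dominates $h$ and equals $h$ on $F$. So both conditions are necessary.

Assume both conditions. Extend $h|_F$ to $K$ in two ways, by the constant $\min_Fh$ and by the constant $\max_Fh$. Since $F$ is a closed face, the first extension is convex and u.s.c., and the second is concave and l.s.c. By Edwards's theorem, some $a_0\in A(K)$ equals $h$ on $F$.

Put $k=h-a_0$, choose $L>0$ with $k\le L$, and write $\gamma=\gamma(F)$. For $n\ge1$ let
$$C_n=\overline{\{e\in E:k(e)>2^{-n}L\}} .$$
At each point of $F$, the function $k$ is zero and u.s.c. So $C_n\subset\overline E\setminus F$, and $\theta_F\ge\gamma$ on $C_n$. By (2) and compactness, there is $j_n$ with $u_{j_n}>\gamma/2$ on $C_n$. Set
$$a=\frac{4L}{\gamma}\sum_{n\ge1}2^{-n}u_{j_n}\in A(K).$$
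Then $a\ge0$ and $a|_F=0$.

If $e\in E$ and $k(e)>0$, choose $n\ge1$ with $2^{-n}L<k(e)\le2^{1-n}L$. Then $e\in C_n$, so $a(e)\ge2^{1-n}L\ge k(e)$. Thus $k\le a$ on $E$, and by ergodic decomposition on $K$. A potential representing $-(a_0+a+u_F)$ therefore has equilibrium set $F$.

**(b)** Choose $\nu_n\in\overline E\setminus F$ with $\theta_F(\nu_n)\le4^{-n}$. Write $u=u_F$, so that $u(\nu_n)>0$, and define
$$\kappa(x)=\sum_{n\ge1}2^{-n}\min\{1,\ x/u(\nu_n)\}\qquad(x\ge0).$$
This function is bounded, continuous and concave. It satisfies $\kappa(0)=0$ and $\kappa(u(\nu_n))\ge2^{-n}$. Let $D$ be a countable dense subset of $E$, and put
$$h(\nu)=\sum_{e\in D}\kappa(u(e))\,m_\nu(\{e\}).$$
Each function $m_\nu(\{e\})=1-\theta_{\{e\}}(\nu)$ is nonnegative, affine and u.s.c. By Jensen's inequality, $0\le h\le\kappa\circ u$. So $h$ is bounded, vanishes on $F$, and is continuous at each point of $F$. By Downarowicz–Serafin, it is the entropy function of a minimal Cantor homeomorphism.

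Suppose $F\subset\operatorname{Eq}(\phi)$, and put $a(\nu)=P(\phi)-\nu(\phi)$. Then $a\ge h$ and $a|_F=0$. We have $a\ge\kappa\circ u$ on $D$, and hence on $\overline E$ by continuity. So for every $n$,
$$2^{-n}\le a(\nu_n)=\int a\,dm_{\nu_n}\le\|a\|\,\theta_F(\nu_n)\le\|a\|\,4^{-n}.$$
This is impossible. ∎

## 6. Proof of Theorem 5

We construct a simplex from a function space, in the manner of Bishop and de Leeuw [2], and encode trees in an affine function on it. As in [5], the Downarowicz–Serafin theorem then supplies the dynamics.

### Notation

Let $S$ be the set of finite sequences of positive integers, including the empty sequence $\varnothing$. We write $|s|$ for length and use juxtaposition for concatenation.

A *tree* is a nonempty subset of $S$ closed under taking initial segments. The trees form a compact metrizable space $\mathcal T\subset\{0,1\}^S$. The set $\mathrm{IF}$ of trees with an infinite branch is complete analytic, and its complement is not analytic [13, §27.A].

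Define
$$c_s=2^{-1-(s_1+\dots+s_{|s|})},\qquad w_\varnothing=1,\qquad w_{sk}=c_sw_s .$$
Then $s_1c_s\to0$ as $s$ leaves every finite subset of $S$. Since $c_{(n)}=2^{-1-n}$ and every $c_s\le\frac12$, we also have
$$n\,w_{ns}\le2^{-|s|}\qquad(n\ge1,\ s\ne\varnothing). \tag{7}$$

For each $s\in S$ take a new point $y_s$. Let $Q_s=\{sk:k\ge1\}\cup\{y_s\}$ be a convergent sequence, with $sk\to y_s$ as $k\to\infty$. Let $Q$ be the one-point compactification, by a point $o$, of the disjoint union of $\{\varnothing\}$ and all the $Q_s$. Then $Q$ is compact and metrizable, and each point of $S$ is isolated in $Q$.

### The simplex

Let $\mathcal A$ be the space of all $f\in C(\mathcal T\times Q)$ satisfying
$$f(\tau,y_s)=c_sf(\tau,s)+(1-c_s)f(\tau,o)\qquad(\tau\in\mathcal T,\ s\in S). \tag{8}$$
It contains $C(\mathcal T)$ and is closed under multiplication by $C(\mathcal T)$.

Call $v:S\to[0,\infty)$ *stable* if it has these two properties:

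* $v(s)\le s_1$ for all $s\ne\varnothing$;
* for each $s$, we have $v(sk)=v(s)$ for all large $k$.

For stable $v$, define a function independent of $\tau$ by
$$f_v(s)=w_sv(s),\qquad f_v(y_s)=c_sw_sv(s),\qquad f_v(o)=0 .$$
It is continuous at each $y_s$ by the second property. It is continuous at $o$ because $0\le f_v\le s_1c_s$ on $Q_s$ for $s\neq\varnothing$. So $f_v\in\mathcal A$.

For $t\in S$, the indicator of the set of sequences beginning with $t$ is stable. Denote the corresponding function by $f^t$. On $S\cup\{o\}$ we have $w_t1_{\{t\}}=f^t-\sum_kf^{tk}$.

Put $\Omega=\mathcal T\times(S\cup\{o\})$. For a Borel probability $m$ on $\Omega$ and $0\le\xi\in C(\mathcal T)$, it follows that
$$w_t\int_{\mathcal T\times\{t\}}\xi\,dm=m(\xi f^t)-\sum_{k\ge1}m(\xi f^{tk}). \tag{9}$$
So the integrals of functions in $\mathcal A$ determine $m$ on $\mathcal T\times S$. Since $C(\mathcal T)\subset\mathcal A$, they determine $m$ on $\mathcal T\times\{o\}$ as well.

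Let $K$ be the set of Borel probabilities on $\Omega$, embedded in this way in $\mathcal A^*$ with the weak\* topology. By (8), every probability on $\mathcal T\times Q$ acts on $\mathcal A$ as an element of $K$. So $K$ is a continuous image of the compact set of probabilities on $\mathcal T\times Q$. Thus $K$ is compact, and it is metrizable because $\mathcal A$ is separable.

The cone over $K$ is the lattice cone of finite positive measures on $\Omega$. Hence $K$ is a Choquet simplex, and its extreme points are the measures $\delta_z$ with $z\in\Omega$.

Put $\mu_\tau=\delta_{(\tau,o)}$. The evaluation map $j:\mathcal T\times Q\to K$ is continuous. It sends $z\in\Omega$ to $\delta_z$, and $(\tau,y_s)$ to $c_s\delta_{(\tau,s)}+(1-c_s)\mu_\tau$, so it is injective. By continuity of $j$, the map $\tau\mapsto\mu_\tau$ is continuous and
$$\delta_{(\tau,sk)}\longrightarrow c_s\delta_{(\tau,s)}+(1-c_s)\mu_\tau\qquad(k\to\infty). \tag{10}$$

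### The entropy function and part (a)

For a tree $\tau$, let
$$\tau^\uparrow=\{s\in S:\text{ some }t\in\tau\text{ has }|t|=|s|\text{ and }t_i\le s_i\text{ for all }i\}.$$
This is a tree. For fixed $s$, the condition $s\in\tau^\uparrow$ is clopen in $\tau$. If $\tau^\uparrow$ has an infinite branch $x$, then $\{t\in\tau:t_i\le x_i\text{ for all }i\le|t|\}$ is an infinite, finitely branching tree. In that case $\tau\in\mathrm{IF}$, by König's lemma.

Define $\eta$ on $\Omega$ by
$$\eta(\tau,o)=\eta(\tau,\varnothing)=0,\qquad \eta(\tau,ns)=\begin{cases}n\,w_{ns},&s\notin\tau^\uparrow,\\0,&s\in\tau^\uparrow.\end{cases}$$
Since $\varnothing\in\tau^\uparrow$, (7) gives $0\le\eta\le1$. Each function $\eta(\cdot,t)$ is continuous, and $\eta(\tau,sk)\le s_1c_s$ for $s\ne\varnothing$. Hence $\eta$ is continuous on $\Omega$.

Put $h(m)=\int\eta\,dm$. By (9), each function $m\mapsto\int_{\mathcal T\times\{t\}}\eta\,dm$ is a decreasing limit of continuous affine functions. So $h$ is a bounded sum of nonnegative affine u.s.c. functions. By Downarowicz–Serafin, we may identify $K$ and $h$ with the simplex and entropy function of a minimal Cantor homeomorphism.

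Suppose $m_i\to\delta_z$ in $K$. Let $m$ be any limit point of $(m_i)$ in the usual weak topology of measures on $\mathcal T\times Q$. The barycenter of $j_*m$ is the extreme point $j(z)$, so $j_*m$ is the point mass at $j(z)$. Since $j$ is injective, $m=\delta_z$. Thus the $m_i$ concentrate at $z$. As $\eta$ is bounded and continuous on $\Omega$, we get $h(m_i)\to\eta(z)=h(\delta_z)$. This proves (a).

### The reduction

**Lemma 8.** *The measure $\mu_\tau$ is an equilibrium state of a continuous potential if and only if $\tau\in\mathrm{IF}$.*

*Proof.* Since $h(\mu_\tau)=0$, the first condition says that some $a\in A(K)$ satisfies $a\ge h$ and $a(\mu_\tau)=0$.

Suppose such an $a$ exists, and put $v(s)=a(\delta_{(\tau,s)})/w_s$. By (10),
$$\lim_{k\to\infty}v(sk)=v(s)\qquad(s\in S).$$
Taking $s=\varnothing$, we find $n$ with $v(n)<n$. We can then choose $x_1,x_2,\dots$ successively so that $v(nx_1\dots x_N)<n$ for every $N$. But $a\ge h$ forces $v(ns)\ge n$ whenever $s\notin\tau^\uparrow$. So $x$ is an infinite branch of $\tau^\uparrow$, and $\tau\in\mathrm{IF}$.

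Conversely, let $x$ be an infinite branch of $\tau$. Put $v(\varnothing)=0$. Put $v(ns)=0$ if $s_i\ge x_i$ for all $i\le|s|$, and $v(ns)=n$ otherwise. Then $v$ is stable. Define $\xi\in C(\mathcal T)$ by
$$\xi(\tau')=\sum_{N\ge1}2^{-N}\,1\big[(x_1,\dots,x_N)\notin\tau'\big].$$
We claim that $\eta\le f_v+\xi$ on $\Omega$. Only points $(\tau',ns)$ with $s\notin\tau'^{\uparrow}$ need checking, and for these $s\neq\varnothing$.

* If $v(ns)=n$, then $\eta(\tau',ns)=f_v(ns)$.
* If $v(ns)=0$, then $s_i\ge x_i$ for all $i\le |s|$, so $(x_1,\dots,x_{|s|})\notin\tau'$. By (7), $\xi(\tau')\ge2^{-|s|}\ge\eta(\tau',ns)$.

So $a(m)=m(f_v+\xi)$ is continuous and affine, dominates $h$, and satisfies $a(\mu_\tau)=\xi(\tau)=0$. ∎

### Parts (b) and (c)

Equilibrium sets are faces, so uniquely attainable measures are ergodic. By (3), the set of these measures is the projection to $K$ of the Borel set
$$\{(\mu,\phi)\in E\times C(X):h(\mu)+\mu(\phi)=P(\phi)\}.$$
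It is therefore analytic. By Lemma 8, its preimage under the continuous map $\tau\mapsto\mu_\tau$ is $\mathrm{IF}$. This proves (b).

For (c), let $g^\tau_\alpha$ be the recursion for $F=\{\mu_\tau\}$, and put
$$Z_\alpha=\{(\tau,\lambda,r)\in\mathcal T\times B\times\mathbb R:r\le g_\alpha^\tau(\lambda)\}.$$
The set $Z_0$ is Borel, since it is defined by $\lambda+\mu_\tau\in K$ and $r\le h(\lambda+\mu_\tau)$.

Let $d$ be a compatible metric on $B\times\mathbb R$. If $Z\subset\mathcal T\times(B\times\mathbb R)$ is analytic, then so is its fibrewise closure
$$\bigcap_n\{(\tau,z):\text{ some }z'\text{ has }(\tau,z')\in Z\text{ and }d(z,z')<1/n\}.$$
By (4), (5) and induction, $Z_\alpha$ is analytic for every countable $\alpha$. Hence so is
$$N_\alpha=\{\tau:g^\tau_\alpha(0)>0\}=\bigcup_n\{\tau:(\tau,0,1/n)\in Z_\alpha\}.$$
By Theorem 1 and Lemma 8, $N_\alpha\subset\mathcal T\setminus\mathrm{IF}$. The latter set is not analytic, so it contains some $\tau\notin N_\alpha$. The measure $\mu_\tau$ proves (c). ∎

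## 7. Proof of Theorem 6

We use Burguet's Main Theorem [4], for a constant sequence of diffeomorphisms, in the following form.

> Let ergodic measures $e_k$ of positive entropy converge to $\nu$, and let $c'>c$. After passing to a subsequence, there are $p\in[0,1]$ and $\nu_0,\nu_1\in K$ with $\nu=(1-p)\nu_0+p\nu_1$ and
> $$\limsup_k h(e_k)\le p\,h(\nu_1)+(1-p)c'.$$

Burguet states the theorem for the unstable lifts of the $e_k$ to the projective tangent bundle. These lifts exist by Ruelle's inequality. The form above follows by passing to a subsequence along which they converge and projecting to the surface.

Define
$$b(\nu)=\int\max(h,c)\,dm_\nu .$$
This function is affine, and $b\ge\max(h,c)$. We show that it is u.s.c., using a reduction to ergodic measures as in Downarowicz–Maass [6].

For $\nu\in\overline E$, let $b^*(\nu)$ be the largest limit of $b(e_k)$ along sequences of ergodic measures $e_k\to\nu$. Then $b^*$ is bounded and u.s.c. on $\overline E$, and $b^*\ge b$ on $E$.

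We claim that $b^*\le b$ on $\overline E$. This is clear where $b^*(\nu)\le c$. Otherwise there are ergodic $e_k\to\nu$ with $h(e_k)\to b^*(\nu)>c$. For each $c'>c$, Burguet's theorem gives
$$b^*(\nu)\le p\,b(\nu_1)+(1-p)\big(b(\nu_0)+c'-c\big)\le b(\nu)+c'-c .$$
Letting $c'\downarrow c$ proves the claim.

Now let $\rho_i\to\rho$ in $K$. Pass to a subsequence along which $b(\rho_i)$ tends to its upper limit and $m_{\rho_i}$ converges to a probability $m$ on $\overline E$. The barycenter of $m$ is $\rho$. By uniqueness of the ergodic decomposition, $\int m_\nu\,dm(\nu)=m_\rho$, and so $\int b\,dm=b(\rho)$. Therefore
$$\lim_i b(\rho_i)\le\limsup_i\int b^*\,dm_{\rho_i}\le\int b^*\,dm\le\int b\,dm=b(\rho).$$
So $b$ is u.s.c.

Let $F$ be a nonempty closed face on which $h\ge c$. For $\mu\in F$ we have $m_\mu(F)=1$, so $b(\mu)=h(\mu)$. Since $b$ is affine, it satisfies the inequalities of Corollary 2. Hence $F$ is an equilibrium set exactly when $h|_F$ is continuous.

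Finally, $h_{\rm top}(T)\ge c$, so $\max b=h_{\rm top}(T)$. Corollary 2 then gives the upper bound on the norm. The matching lower bound holds because $\mu\in\operatorname{Eq}(\phi)$ implies $h(\nu)-h(\mu)\le2\|\phi\|_\infty$ for all $\nu\in K$. ∎
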